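# Realizing degree intervals in linear time, and convex degree costs in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ integer intervals, we seek the degree sequence of a simple graph whose $i$-th degree lies in the $i$-th interval. Bar-Noy, Choudhary, Peleg and Rawitz find such a sequence, or one of minimum deviation, in $O(n\log n)$ time, and a most regular one in $O(n^2)$ time. We solve all three problems in optimal $O(n)$ time, and in the first we can also prescribe the number of edges. We then allow an arbitrary convex cost on each degree, and find a minimum-cost graphic sequence in $O(n\log^2 n)$ time. For linear costs, weighted deviation and weighted least squares, the time is $O(n\log n)$. All the algorithms are deterministic.

## 1. Introduction

Let $V=\{1,\dots,n\}$ with $n\ge2$, and write $x(S)=\sum_{i\in S}x_i$. A vector is *graphic* if it is the degree sequence of a simple graph on $V$. The input consists of integer vectors $a,b$ with $0\le a_i\le b_i\le n-1$. We write $[a,b]$ for the set of integer vectors $x$ with $a\le x\le b$.

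A *realization* is a graphic $x\in[a,b]$. It has $x(V)/2$ edges. The *deviation* and the *spread* of a vector are
$$\operatorname{dev}(x)=\sum_i\big((a_i-x_i)_++(x_i-b_i)_+\big),\qquad \phi(x)=\sum_{i<j}|x_i-x_j|,$$
where $t_+=\max(t,0)$.

### Previous results

Cai, Deng and Zang [6] characterized the realizable inputs, which gives an $O(n)$ decision test; see also Schocker [17]. Hell and Kirkpatrick [11] construct a graph of minimum deviation in $O(n+b(V))$ time, which can be quadratic. Karwa and Slavković [13] use a similar greedy method to find the $\ell_1$-nearest graphic sequence. Rechner [16] solves the bipartite realization problem in time linear in the size of the output graph.

The best bounds I know for computing the sequence are those of Bar-Noy, Choudhary, Peleg and Rawitz [4], listed below.

Minimizing a sum of convex functions of the degrees is known to be polynomial, even over subgraphs of an arbitrary host graph [1, 2, 7, 15]. For the complete host graph, the reduction of Deza and Onn [7] produces a weighted perfect matching instance with $\Theta(n^2)$ vertices. I know of no earlier subquadratic algorithm for this case.

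| Problem | Previous bound | This paper |
|---|---|---|
| A realization, including a sparsest or densest one | $O(n\log n)$ [4] | $O(n)$, for any attainable number of edges |
| Most regular realization | $O(n^2)$ [4] | $O(n)$ |
| Minimum deviation | $O(n\log n)$ [4] | $O(n)$ |
| Linear costs, weighted deviation, weighted least squares | polynomial [2, 7] | $O(n\log n)$ |
| Arbitrary convex degree costs | polynomial [2, 7] | $O(n\log^2n)$ |

### New results

We use a RAM with unit-cost arithmetic on $O(\log n)$-bit integers. In Theorem 2, cost values can also be added, subtracted and compared in unit time.

**Theorem 1.** Each of the following can be done in $O(n)$ time.

- **(a)** Compute the set of edge numbers of realizations, which is a possibly empty integer interval. Given any $m$ in this set, output a realization with $m$ edges.
- **(b)** If a realization exists, output one of minimum spread. The same holds for minimum variance.
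- **(c)** Output a graphic sequence of minimum deviation.

These bounds are optimal, since the output has $n$ entries.

A function $f_i$ on $\{a_i,\dots,b_i\}$ is *convex* if its *slopes* $f_i(t)-f_i(t-1)$ are nondecreasing. A *query* to $f_i$ asks for one slope, or for the number of slopes that are less than (or at most) a given value.

**Theorem 2.** Let $f_1,\dots,f_n$ be convex, and suppose that a query takes time at most $q$, where $q\ge1$. In $O(qn\log n)$ time one can find a realization minimizing $f(x)=\sum_i f_i(x_i)$, or report that no realization exists.

If each $f_i$ can be evaluated in constant time, binary search gives $q=O(\log n)$. We have $q=O(1)$ for explicit piecewise linear functions with a bounded number of pieces, and for quadratics with $O(\log n)$-bit rational coefficients. Taking $a_i=0$ and $b_i=n-1$ optimizes over all graphic sequences.

Two structural facts drive the algorithms. Theorem 3 says exactly which "levelled" vectors are graphic, which removes the binary search of [4]. Lemma 7 shows that one may optimize without the parity constraint and then change a single coordinate by one.

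**Ideas used from elsewhere.** Levelled vectors and their linear-time construction come from [4]. The two-set form of the Erdős–Gallai inequalities is due to Koren [14]. Rechner [16] proved a bipartite analogue of the formula for the minimum number of edges in Theorem 3. The uncrossing in Section 4 is standard for bisubmodular functions [5]. The recursion in Section 6 follows the decomposition method of Fujishige [9] and Groenevelt [10], with threshold splitting as in Hochbaum [12]. The only results used without proof are the Erdős–Gallai theorem and linear-time weighted median selection.

If a graph is wanted, the $O(n)$ algorithm of Arikati and Maheshwari [3] turns any of our output sequences into an implicitly represented graph.

## 2. Preliminaries

### Excess

We identify a *sign vector* $\sigma\in\{-1,0,1\}^V$ with the pair $(S,T)$ of its positive and negative supports. For $p\in\mathbb R^V$ put
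$$\kappa(p)=\sum_{i<j}(p_i+p_j)_+ .$$
Counting pairs gives $\kappa(S,T)=|S|(n-1-|T|)$. The *excess* of $\sigma=(S,T)$ at $x$ is
$$E_x(\sigma)=\sigma\cdot x-\kappa(\sigma)=x(S)-x(T)-|S|(n-1-|T|).$$
For $r\notin S\cup T$,
$$E_x(S+r,T)-E_x(S,T)=x_r-(n-1-|T|),\qquad E_x(S,T+r)-E_x(S,T)=|S|-x_r. \tag{1}$$
Define
$$\Delta(x)=\max_\sigma E_x(\sigma),\qquad \Delta(a,b)=\max_{S\cap T=\emptyset}\big(a(S)-b(T)-\kappa(S,T)\big).$$
Both are nonnegative, and $\Delta(x)=\Delta(x,x)$. The function $\Delta(x)$ is convex and symmetric in the coordinates. Directly from the definitions,
$$|\Delta(x)-\Delta(y)|\le\|x-y\|_1,\qquad \Delta(a,b)\le\Delta(x)+\operatorname{dev}(x). \tag{2}$$

An integer vector $x$ is *admissible* if $\Delta(x)=0$. In that case $\sigma$ is *tight* for $x$ if $E_x(\sigma)=0$.

**Lemma 1.** An integer vector is graphic if and only if it is admissible and has even sum.

*Proof.* The Erdős–Gallai theorem [8] states that integers $x_1\ge\dots\ge x_n\ge0$ form a graphic sequence exactly when their sum is even and
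$$\sum_{i\le k}x_i\le k(k-1)+\sum_{j>k}\min(x_j,k)\quad\text{for all }k.$$
Sign vectors with one nonzero entry show that admissible vectors satisfy $0\le x_i\le n-1$. For $|S|=k$, (1) gives
$$\max_T E_x(S,T)=x(S)-k(k-1)-\sum_{j\notin S}\min(x_j,k).$$
This is largest when $S$ indexes $k$ largest entries. So for nonnegative $x$, admissibility is equivalent to the Erdős–Gallai inequalities. ∎

**Lemma 2.** Order the indices so that $a_1\ge\dots\ge a_n$. Let $h$ be the largest $k$ with $a_k\ge k$, or $0$ if there is none. Then
$$\Delta(a,b)=\max_{0\le k\le h}\Big(\sum_{i\le k}(a_i+1)-\sum_{j\in V}\min(b_j,k)\Big). \tag{3}$$
The value $\Delta(a,b)$ and a pair attaining it can be computed in $O(n)$ time.

*Proof.* Suppose that $|S|=k$ and $a_i\ge k$ for all $i\in S$. Then $b_i\ge k$ on $S$, so $T=\{j:b_j<k\}$ is disjoint from $S$, and it is an optimal partner for $S$. The value of this pair is
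$$a(S)-k(n-1)+\sum_{j\in V}(k-b_j)_+=a(S)+k-\sum_{j\in V}\min(b_j,k).$$
Taking $S=\{1,\dots,k\}$ shows that every term in (3) is the value of a pair.

Conversely, take an optimal pair with $k=|S|$ minimum. Removing any $i\in S$ strictly lowers the value, so $a_i\ge n-|T|\ge k$. Hence $k\le h$, and the value is at most the $k$-th term of (3).

Counting sort and prefix sums evaluate all the terms in $O(n)$ time. ∎

### Levelled vectors

A vector $x\in[a,b]$ is *levelled* if
$$x_i>a_i\ \text{ and }\ x_j<b_j\quad\Longrightarrow\quad x_i\le x_j+1.$$
The next lemma is essentially in [4]. We write $e_i$ for the $i$-th unit vector.

**Lemma 3.**

1. For every integer $L$ with $a(V)\le L\le b(V)$, a levelled vector of sum $L$ exists and can be computed in $O(n)$ time.
2. If $x$ is levelled and $y\in[a,b]$ has the same sum, then $\Phi(x)\le\Phi(y)$ for every symmetric convex function $\Phi$.

*Proof.* For $0\le z\le n-1$ put
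$$c^z_i=\min(\max(z,a_i),b_i),\qquad I_z=\{i:a_i\le z<b_i\},\qquad F_z=c^z(V).$$
Then $c^0=a$, $c^{n-1}=b$ and $F_{z+1}=F_z+|I_z|$. All the numbers $|I_z|$ and $F_z$ are obtained in $O(n)$ time from the histograms of $a$ and $b$. Raising any $r$ coordinates of $c^z$ in $I_z$ from $z$ to $z+1$ gives a levelled vector $c^{z,r}$ of sum $F_z+r$. This proves part 1.

For part 2, suppose $y\ne x$, and choose $i,j$ with $y_i>x_i$ and $y_j<x_j$. Then $x_i<b_i$ and $x_j>a_j$, so
$$y_j<x_j\le x_i+1\le y_i.$$
Thus $y'=y-e_i+e_j$ lies on the segment between $y$ and the vector obtained by swapping $y_i$ and $y_j$. Hence $\Phi(y')\le\Phi(y)$. Also $y'\in[a,b]$, and $y'$ is closer to $x$ in $\ell_1$. Induction finishes the proof. ∎

## 3. All attainable edge numbers

**Theorem 3.** For an integer $m$, a realization with $m$ edges exists if and only if
$$\Delta(a,b)=0\qquad\text{and}\qquad a(V)+\Delta(a)\le2m\le b(V)-\Delta(b). \tag{4}$$
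In that case every levelled vector of sum $2m$ is graphic.

*Proof.* If $x$ is a realization, then (2) gives $\Delta(a,b)=0$, $\Delta(a)\le x(V)-a(V)$ and $\Delta(b)\le b(V)-x(V)$. So (4) is necessary.

Now assume (4), and let $x$ be levelled with sum $2m$. Suppose for a contradiction that $D=\Delta(x)>0$. Choose $(S,T)$ of excess $D$ with $|S|+|T|$ minimum. Put $s=|S|$, $t=|T|$ and $R=V\setminus(S\cup T)$. By (1),
$$x_i\ge n-t\ \ (i\in S),\qquad x_j\le s-1\ \ (j\in T),\qquad s\le x_r\le n-1-t\ \ (r\in R). \tag{5}$$
Let $P=\{i\in S:x_i>a_i\}$ and $Q=\{j\in T:x_j<b_j\}$.

*Case 1: $P=Q=\emptyset$.* Then $x=a$ on $S$ and $x=b$ on $T$. Hence $\Delta(a,b)\ge D>0$, a contradiction.

*Case 2: $P\ne\emptyset$ and $Q=\emptyset$.* Let $R'=\{r\in R:x_r<b_r\}$. Since $x$ is levelled, comparing $r\in R'$ with an element of $P$ gives $x_r\ge n-t-1$. Equality holds by (5). By (1), the pair $(S\cup R',T)$ still has excess $D$. Since $x=b$ outside $S\cup R'$,
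$$E_b(S\cup R',T)=D+b(V)-2m>\Delta(b),$$
a contradiction.

*Case 3: $P=\emptyset$ and $Q\ne\emptyset$.* Let $R'=\{r\in R:x_r>a_r\}$. Comparing $r\in R'$ with an element of $Q$ gives $x_r\le s$, and so $x_r=s$. The pair $(S,T\cup R')$ still has excess $D$. Since $x=a$ outside $T\cup R'$,
$$E_a(S,T\cup R')=D+2m-a(V)>\Delta(a),$$
a contradiction.

*Case 4: $P\ne\emptyset$ and $Q\ne\emptyset$.* For all $i\in P$ and $j\in Q$,
$$s\le n-t\le x_i\le x_j+1\le s.$$
Thus $s+t=n$, and $x$ equals $s$ on $P$ and $s-1$ on $Q$. Now $D=x(S)-x(T)-s(s-1)$ has the parity of $x(V)=2m$, so $D\ge2$. Moreover,
$$\begin{aligned}E_x(S\setminus P,T\setminus Q)&=D-|P|s+|Q|(s-1)+s(s-1)-(s-|P|)(s-1+|Q|)\\&=D-1+(|P|-1)(|Q|-1)\ \ge\ 1.\end{aligned}$$
Since $x=a$ on $S\setminus P$ and $x=b$ on $T\setminus Q$, this contradicts $\Delta(a,b)=0$.

Therefore $x$ is admissible, and it is graphic by Lemma 1. ∎

**Proof of Theorem 1(a).** Compute $\Delta(a,b)$, $\Delta(a)$ and $\Delta(b)$ by Lemma 2. Read off the attainable $m$ from (4), and output a levelled vector of sum $2m$ by Lemma 3. ∎

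**Proof of Theorem 1(b).** The spread is symmetric and convex. So is $\psi(x)=n\sum_i x_i^2-x(V)^2$, which is $n^2$ times the variance. By Lemma 3 and Theorem 3, it suffices to minimize over the vectors $c^{z,r}$ for which $F_z+r$ is even and lies in the range in (4). For fixed $z$, the allowed $r\in\{0,\dots,|I_z|\}$ form a possibly empty arithmetic progression. Its endpoints can be found in $O(1)$ time.

Let $A_z=|\{i:a_i>z\}|$, which is the number of entries of $c^z$ exceeding $z$. If $u$ entries exceed $z$, then raising another entry from $z$ to $z+1$ changes the spread by $n-1-2u$. Summing over $u=A_z,\dots,A_z+r-1$ gives the identity, also used in [4],
$$\phi(c^{z,r})=\phi(c^z)+r(n-2A_z-r).$$
Similarly,
$$\psi(c^{z,r})=\psi(c^z)+r\big(n(2z+1)-2F_z-r\big).$$
Both expressions are concave in $r$. So only the two endpoints of each progression need to be examined.

After sorting $a$ in nonincreasing order, $\phi(a)=\sum_i(n+1-2i)a_i$. Thus $\phi(c^0)$ and $\psi(c^0)$ take $O(n)$ time. Setting $r=|I_z|$ gives the values at $c^{z+1}$ in constant time. We compare at most $2n$ candidates and construct only the best one. ∎

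## 4. Removing the parity constraint

For $p\in\mathbb R^V$ and $\lambda\ge0$, let $p^\lambda$ be the sign vector $(\{i:p_i>\lambda\},\{i:p_i<-\lambda\})$. The map $p_i\mapsto p_i^\lambda$ is odd and nondecreasing. So $p_i+p_j\ge0$ implies $p_i^\lambda+p_j^\lambda\ge0$, and likewise with $\le$. It follows that
$$p=\int_0^\infty p^\lambda\,d\lambda,\qquad \kappa(p)=\int_0^\infty\kappa(p^\lambda)\,d\lambda. \tag{6}$$

For sign vectors $\sigma,\tau$, we define three more sign vectors:

- $\sigma\sqcup\tau$ is the coordinatewise sign of $\sigma+\tau$.
- $\sigma\sqcap\tau$ equals $\sigma$ where $\sigma$ and $\tau$ agree, and is zero elsewhere.
- $\sigma\circ\tau=\sigma\sqcup(\sigma\sqcup\tau)$. It equals $\sigma$ on the support of $\sigma$, and $\tau$ elsewhere.

**Lemma 4.** For all $x,\sigma,\tau$,
$$E_x(\sigma)+E_x(\tau)\le E_x(\sigma\sqcup\tau)+E_x(\sigma\sqcap\tau).$$
The inequality is strict if there are $i,r$ with $\sigma_i=-\tau_i\ne0$ and $\sigma_r=\tau_r=0$. The maximizers of $E_x$ are closed under $\sqcup$, $\sqcap$ and $\circ$.

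*Proof.* Applying (6) to $p=\sigma+\tau$ shows that the right side minus the left side equals $\kappa(\sigma)+\kappa(\tau)-\kappa(\sigma+\tau)$. Every pair of indices contributes a nonnegative amount to this expression. Under the extra hypothesis, the pair $\{i,r\}$ contributes $1$. The closure statement follows from the inequality. ∎

**Lemma 5.** If $\Delta(a,b)=0$, an admissible vector in $[a,b]$ exists and can be found in $O(n)$ time.

*Proof.* Let $c\in[a,b]$ with $D=\Delta(c)>0$. Let $\sigma$ be the $\sqcap$ of all maximizers of $E_c$. It is a maximizer, and every maximizer agrees with it on its support. Since $\Delta(a,b)=0<D$, some $i$ in this support satisfies $c'=c-\sigma_ie_i\in[a,b]$. We claim that $E_{c'}(\tau)\le D-1$ for every $\tau$.

- If $\tau_i=\sigma_i$, the excess drops by one.
- If $\tau_i=0$, the excess is unchanged, and $\tau$ was not a maximizer.
- If $\tau_i=-\sigma_i$, then $\sigma\sqcup\tau$ and $\sigma\sqcap\tau$ vanish at $i$, so neither is a maximizer. Lemma 4 gives $E_c(\tau)\le2(D-1)-D=D-2$, and the excess rises by one.

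Repeating this step from $c=a$ gives an admissible $y\in[a,b]$ with $\|y-a\|_1\le\Delta(a)$. Equality holds by (2), so $y(V)=a(V)+\Delta(a)$. By Lemma 3 with $\Phi=\Delta$, a levelled vector of this sum is admissible. The algorithm computes that levelled vector directly. ∎

**Lemma 6.** Let $x$ be admissible with odd sum. There is a tight $\rho=(S^*,T^*)$ such that every tight $(S,T)$ has $S\subseteq S^*$ and $T\subseteq T^*$. It can be computed in $O(n)$ time, and $S^*\cup T^*\ne V$. Moreover,
$$x+e_i\text{ is graphic}\iff i\notin S^*,\qquad x-e_i\text{ is graphic}\iff i\notin T^*.$$

*Proof.* If $S\cup T=V$, then $E_x(S,T)=x(S)-x(T)-|S|(|S|-1)$ is odd. So no tight vector has full support.

Let $\sigma,\tau$ be tight. Then $\sigma\circ\tau$ is tight, so some $r$ has $\sigma_r=\tau_r=0$. If $\sigma$ and $\tau$ had opposite nonzero signs at some coordinate, the strict case of Lemma 4 would give a positive excess. Hence tight vectors never have conflicting signs, and the $\sqcup$ of all of them is the required $\rho$.

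The vector $x+e_i$ has even sum. It is admissible exactly when no tight pair has $i$ in its positive part. The same reasoning applies to $x-e_i$, and Lemma 1 gives both equivalences.

It remains to compute $\rho$. By uniqueness, $x_i=x_j$ implies $\rho_i=\rho_j$. Also $x_i>x_j$ implies $\rho_i\ge\rho_j$, since otherwise swapping these two signs would increase the excess. Thus $S^*$ is a prefix of any nonincreasing ordering of $x$. By (1) and the maximality of $\rho$, we have $T^*=\{j\notin S^*:x_j\le|S^*|\}$. This leaves one candidate for each prefix length. Evaluate all candidates by prefix sums, and take the tight one with the longest prefix. ∎

Now let $f(x)=\sum_i f_i(x_i)$, where each $f_i$ is convex on an integer interval and equals $+\infty$ outside it. Let $x$ be admissible with $f(x)<\infty$. Call $p\in\mathbb R^V$ a *price vector* for $x$ if:

- **(P1)** for each $i$, the value $x_i$ minimizes $f_i(t)+p_it$ over the integers $t$;
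- **(P2)** $p^\lambda$ is tight for $x$ for every $\lambda\ge0$.

**Lemma 7 (one-step parity correction).** Suppose that $x$ has a price vector. If $x(V)$ is even, then $x$ minimizes $f$ over all graphic sequences. If $x(V)$ is odd, then a cheapest graphic vector among the $2n$ vectors $x\pm e_i$ does so.

*Proof.* For any price vector $p$ and any admissible $y$, (6) and (P2) give
$$f(y)-f(x)=\sum_i\big[f_i(y_i)+p_iy_i-f_i(x_i)-p_ix_i\big]+\int_0^\infty\big(-E_y(p^\lambda)\big)\,d\lambda. \tag{7}$$
Every bracket is nonnegative, and so is the integrand. Thus $x$ is optimal among admissible vectors, which settles the even case.

Let $x(V)$ be odd, and take $\rho$ from Lemma 6. Let $\mu\ge0$ be any real number such that $f(x')\ge f(x)+\mu$ for every graphic $x'$ of the form $x\pm e_i$. It suffices to show that $f(y)\ge f(x)+\mu$ for every graphic $y$.

Since $p^0$ is tight, $p_i=\rho_i|p_i|$ for all $i$. Define
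$$\tilde p_i=\rho_i\max(|p_i|,\mu).$$
Then $\tilde p^\lambda=\rho$ for $\lambda<\mu$, and $\tilde p^\lambda=p^\lambda$ for $\lambda\ge\mu$. So $\tilde p$ satisfies (P2).

Put $d_i^\pm=f_i(x_i\pm1)-f_i(x_i)$. By convexity, (P1) is equivalent to $-d_i^+\le p_i\le d_i^-$. We check it for $\tilde p$.

- If $\rho_i=1$, then $x-e_i$ is graphic. So $d_i^-\ge\mu$, and $p_i\le\tilde p_i\le d_i^-$.
- If $\rho_i=-1$, then $x+e_i$ is graphic. So $d_i^+\ge\mu$, and $-d_i^+\le\tilde p_i\le p_i$.
- If $\rho_i=0$, then $\tilde p_i=p_i=0$. In this case both $d_i^+\ge\mu$ and $d_i^-\ge\mu$.

Hence $\tilde p$ is a price vector. Apply (7) to $\tilde p$ and a graphic $y$.

If $y_i\ne x_i$ for some $i$ with $\rho_i=0$, then the $i$-th bracket is at least $\mu$ by convexity. Otherwise,
$$E_y(\rho)=\rho\cdot(y-x)\equiv y(V)-x(V)\equiv1\pmod2.$$
Then $E_y(\rho)\le-1$, and the integral is at least $\mu$. ∎

By Lemma 6, the correction takes $O(n)$ time plus $O(n)$ slope evaluations.

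## 5. Minimum deviation in linear time

**Proof of Theorem 1(c).** Compute $D=\Delta(a,b)$, and let $\sigma=(S,T)$ attain it. Let $\top=(n-1,\dots,n-1)$. Applying (2) to the graphic vector $\top$ gives $D\le\top(V)-b(V)$. So we can compute a vector $b'$ that is levelled in the box $[b,\top]$ and has sum $b(V)+D$.

We claim that $\Delta(a,b')=0$. Consider the $k$-th term of (3), and call $j$ *raised* if $b'_j>b_j$.

- Suppose every raised $j$ has $b'_j\le k$. Then replacing $b$ by $b'$ lowers the term by exactly $D$, so it becomes nonpositive.
- Otherwise some raised entry is at least $k+1$. Since $b'$ is levelled, all its entries are at least $k$. The term is then $\sum_{i\le k}(a_i+1)-nk\le0$.

This proves the claim. Use Lemma 5 to find an admissible $x\in[a,b']$. Its deviation from the original intervals is at most $D$.

Let $f_i(t)=(a_i-t)_++(t-b_i)_+$. The minimum of $f_i(t)+\sigma_it$ is $a_i$ for $i\in S$, is $-b_i$ for $i\in T$, and is $0$ otherwise. Therefore
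$$D+\kappa(\sigma)=a(S)-b(T)\le\sum_i\big(f_i(x_i)+\sigma_ix_i\big)=\operatorname{dev}(x)+\sigma\cdot x\le D+\kappa(\sigma).$$
Equality holds throughout. So each $x_i$ minimizes $f_i(t)+\sigma_it$, and $\sigma$ is tight. Thus $\sigma$ is a price vector for $x$, and Lemma 7 gives an optimal graphic sequence. Every step takes $O(n)$ time. ∎

## 6. Convex costs

This section proves Theorem 2. First test realizability by Theorem 3; from now on assume it holds. We construct an admissible $x\in[a,b]$ that has a price vector, and then apply Lemma 7.

### 6.1 Change of variables

Using $O(n)$ queries, find a minimizer $c_i$ of each $f_i$. By Lemma 2, find $\sigma=(S,T)$ maximizing $E_c$. Put $U=S\cup T$.

We keep $x_i=c_i$ outside $U$. On $U$ we use the variables
$$y_i=n-1-x_i\quad(i\in S),\qquad y_i=x_i\quad(i\in T).$$
For $X\subseteq U$, put $g(X)=|X\cap S|\cdot|X\cap T|$. Then
$$E_x(X\cap S,X\cap T)=g(X)-y(X). \tag{8}$$
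For disjoint $Z,X\subseteq U$, put
$$g_Z(X)=g(Z\cup X)-g(Z)=g(X)+|Z\cap T|\,|X\cap S|+|Z\cap S|\,|X\cap T|. \tag{9}$$

Let $\ell^0_i$ be the value of $y_i$ at $x_i=c_i$. Let $u^0_i$ be the largest value of $y_i$ allowed by $a_i\le x_i\le b_i$. For $\ell_i^0<k\le u_i^0$, call $(i,k)$ a *unit*. Its *weight* $w_i(k)$ is the change in $f_i$ when $y_i$ goes from $k-1$ to $k$. By convexity and the choice of $c_i$, these weights are nonnegative and nondecreasing in $k$.

### 6.2 The recursion

A subproblem is a tuple $(Z,W,\ell,u,\alpha,\beta)$. Here $Z,W\subseteq U$ are disjoint, $\ell$ and $u$ are integer vectors on $W$ with $\ell^0\le\ell\le u\le u^0$, and $0\le\alpha\le\beta\le\infty$.

A unit $(i,k)$ with $i\in W$ and $\ell_i<k\le u_i$ is *active*. Let $N=u(W)-\ell(W)$ be the number of active units. We maintain three invariants.

- **(I1)** $g_Z(X)\le u(X)$ for all $X\subseteq W$.
- **(I2)** The set $W$ maximizes $g_Z(X)-\ell(X)$ over $X\subseteq W$.
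- **(I3)** For $i\in W$, units with $k\le\ell_i$ have weight at most $\alpha$, active units have weight in $[\alpha,\beta]$, and units with $k>u_i$ have weight at least $\beta$.

The root is $(\emptyset,U,\ell^0,u^0,0,\infty)$. By (8), (I1) follows from $\Delta(a,b)=0$, and (I2) follows from the choice of $\sigma$. Invariant (I3) is immediate. Subproblems with $W=\emptyset$ are discarded.

**Splitting, when $N\ge2$.** Choose the weight $\lambda$ of some active unit, and an integer vector $v$ with $\ell\le v\le u$, such that:

- active units with $k\le v_i$ have weight at most $\lambda$;
- active units with $k>v_i$ have weight at least $\lambda$;
- $N/4\le v(W)-\ell(W)\le3N/4$.

Section 6.4 shows how to make this choice. Find $Y\subseteq W$ maximizing $g_Z(Y)-v(Y)$. The first and second children are
$$(Z,\;Y,\;v,\;u,\;\lambda,\;\beta)\qquad\text{and}\qquad(Z\cup Y,\;W\setminus Y,\;\ell,\;v,\;\alpha,\;\lambda),$$
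with the vectors restricted to the relevant sets.

Both children satisfy (I3) by the choice of $v$ and $\lambda$. The first child inherits (I1), and it satisfies (I2) by the choice of $Y$. For the second child, use
$$g_{Z\cup Y}(X)=g_Z(Y\cup X)-g_Z(Y)\qquad(X\subseteq W\setminus Y).$$
The optimality of $Y$ gives $g_{Z\cup Y}(X)\le v(X)$, which is (I1). The function $g_{Z\cup Y}(X)-\ell(X)$ differs by a constant from $g_Z(Y\cup X)-\ell(Y\cup X)$, so (I2) is inherited.

**Leaves, when $N\le1$.** By (I1) and (I2), $\ell(W)\le g_Z(W)\le u(W)$. If $g_Z(W)=u(W)$, set $y=u$ on $W$. Otherwise $g_Z(W)=\ell(W)$, and we set $y=\ell$ on $W$. Using (I1) in the first case and (I2) in the second, we get
$$y(X)\ge g_Z(X)\quad(X\subseteq W),\qquad y(W)=g_Z(W). \tag{10}$$
Give the leaf a price $\pi\in[\alpha,\beta]$: the weight of its active unit if it has one, and $\alpha$ otherwise. By (I3), the units of each $i\in W$ satisfy
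$$w_i(k)\le\pi\quad(k\le y_i),\qquad w_i(k)\ge\pi\quad(k>y_i). \tag{11}$$

### 6.3 Correctness

List the leaves in order, first children before second children. Their sets $W_1,\dots,W_r$ partition $U$, and their prices satisfy $\pi_1\ge\dots\ge\pi_r\ge0$. The first component of the $j$-th leaf is $Z_j=W_1\cup\dots\cup W_{j-1}$. The leaves determine $y$, and hence a vector $x\in[a,b]$.

By (9), $g_Z(X)$ is nondecreasing in $Z$. So for every $X\subseteq U$, (10) gives
$$y(X)\ge\sum_j g_{Z_j}(X\cap W_j)\ge\sum_j g_{Z_j\cap X}(X\cap W_j)=g(X). \tag{12}$$
Equality holds when $X=W_1\cup\dots\cup W_j$ for some $j\ge0$.

*The vector $x$ is admissible.* By (8) and (12), $E_x(\sigma)=0$, and $E_x(\sigma\sqcap\tau)\le0$ for every $\tau$. Lemma 4 therefore gives $E_x(\tau)\le E_x(\sigma\sqcup\tau)$ for every $\tau$. Applying this twice gives $E_x(\tau)\le E_x(\sigma\circ\tau)$.

The vector $x-c$ is supported on $U$, where $\sigma\circ\tau$ agrees with $\sigma$. Hence
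$$E_x(\sigma\circ\tau)=E_c(\sigma\circ\tau)+E_x(\sigma)-E_c(\sigma)=E_c(\sigma\circ\tau)-\Delta(c)\le0.$$

*The vector $x$ has a price vector.* Put $p_i=\sigma_i\pi_j$ for $i\in W_j$, and $p_i=0$ outside $U$. Each $p^\lambda$ is the restriction of $\sigma$ to a union $W_1\cup\dots\cup W_j$. It is tight by the equality case of (12), so (P2) holds.

Outside $U$, (P1) holds because $x_i=c_i$. For $i\in W_j$, the function $f_i(x_i)+p_ix_i$ equals $f_i(x_i)-\pi_jy_i$ up to a constant. Viewed as a function of $y_i$, the cost $f_i$ has nonpositive increments up to $\ell_i^0$, and its later increments satisfy (11). This proves (P1).

Lemma 7 now yields a graphic sequence of minimum cost. Since a realization exists, this cost is finite, so the sequence lies in $[a,b]$.

### 6.4 Running time

We show that a subproblem takes $O(q|W|)$ time. The set $Z$ is stored only through the two numbers $|Z\cap S|$ and $|Z\cap T|$.

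*Finding $\lambda$ and $v$.* For each $i\in W$ with $N_i=u_i-\ell_i>0$, query the middle weight $m_i=w_i(\ell_i+\lceil N_i/2\rceil)$. Let $\lambda$ be a weighted median of the $m_i$, where $m_i$ has multiplicity $N_i$. It is found in $O(|W|)$ time. At least $N/4$ active units have weight at most $\lambda$, and at least $N/4$ have weight at least $\lambda$.

With $O(|W|)$ queries, count for each $i$ the active units of weight less than $\lambda$, and those of weight at most $\lambda$. The two totals satisfy $N_<\le3N/4$ and $N_\le\ge N/4$. Let $K$ be the integer in $[N_<,N_\le]$ closest to $\lfloor N/2\rfloor$. Since $N\ge2$, we have $N/4\le K\le3N/4$.

Start with the vector $v$ that includes exactly the active units of weight less than $\lambda$. Then scan $W$ once, raising each $v_i$ in a single step over units of weight $\lambda$, until $v(W)-\ell(W)=K$.

*Finding $Y$.* By (9), we must maximize $g(Y)-v'(Y)$, where
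$$v'_i=v_i-|Z\cap T|\quad(i\in W\cap S),\qquad v'_i=v_i-|Z\cap S|\quad(i\in W\cap T).$$
Adding an element to $Y$ increases $g$ by an amount between $0$ and $|W|$. So an element with $v'_i<0$ belongs to every maximizer, and an element with $v'_i>|W|$ belongs to none. Truncating each $v'_i$ to the range $[-1,|W|+1]$ therefore preserves the maximizers. The truncated values can be counting-sorted in $O(|W|)$ time.

For a fixed $s=|Y\cap S|$, an optimal $Y$ consists of $s$ elements of $W\cap S$ with smallest $v'$, together with all $j\in W\cap T$ with $v'_j<s$. Prefix sums evaluate all values of $s$ in $O(|W|)$ time.

*Total.* Each child has at most $3N/4$ active units, and the root has at most $n^2$. So the recursion has depth $O(\log n)$. The sets $W$ at any one depth are disjoint, so each depth costs $O(qn)$. The preprocessing and the final parity correction also cost $O(qn)$. The total is $O(qn\log n)$, which proves Theorem 2. ∎
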